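\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Tan}{\mathcal{T}}
\newcommand{\Hess}{\mathcal{H}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{range}}
\newcommand{\emp}{\widehat\Xi_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{\textnormal{\textbf{A(#1)}}}
\newcommand{\Btwo}{\textnormal{\textbf{B(2)}}}
\newcommand{\Cc}[1]{\textnormal{\textbf{C(#1)}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

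\title{Sharp Conditions for the Central Limit Theorem\\ for Bures--Wasserstein Barycentres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fluctuations of empirical barycentres of random covariance operators on a separable Hilbert space, assuming a finite second moment and an injective population barycentre $\Xi$. We prove a central limit theorem, and a dimension-free mean squared error bound, as soon as the optimal map from $\Xi$ is bounded below with positive probability. The theorem of Santoro and Panaretos required almost all realisations to share one reproducing kernel Hilbert space. We then replace the lower bound by a non-degeneracy condition on the Hessian of the Fr\'echet functional, and find an exact threshold. The central limit theorem holds for all such laws with barycentre $\Xi$ if and only if the eigenvalues of $\Xi$ satisfy $\sum_{j>d}\lambda_j=o(1/\log d)$. Finally, we show that the assumptions which suffice in finite dimensions allow arbitrarily slow convergence in infinite dimensions, for every $\Xi$.

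\medskip
\noindent\textbf{MSC2020 classes:} 60B12, 60F05, 62R20, 62R30, 49Q22
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

In functional data analysis and in quantum information, the observations are often covariance operators, that is, elements of the cone $\Ks$ of non-negative trace-class operators on a separable Hilbert space $\Hbb$. A standard way to compare them \cite{pigoli,bhatia,masarotto} is the Bures--Wasserstein distance
\[
\Pi^2(F,F')=\tr F+\tr F'-2\tr\big(F^{1/2}F'F^{1/2}\big)^{1/2},
\]
which is the 2-Wasserstein distance between the centred Gaussian laws with these covariances. Let $\Sigma_1,\dots,\Sigma_n$ be independent copies of a random $\Sigma\in\Ks$. A population barycentre $\Xi$ and an empirical barycentre $\emp$ \cite{agueh} minimise, respectively,
\[
\Psi(F)=\E\,\Pi^2(F,\Sigma)\qquad\text{and}\qquad\Psi_n(F)=\frac1n\sum_{i=1}^n\Pi^2(F,\Sigma_i).
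\]
We ask when $\sqrt n(\emp^{1/2}-\Xi^{1/2})$ has a Gaussian limit in the Hilbert--Schmidt norm.

When $\dim\Hbb<\infty$, Kroshnin, Spokoiny and Suvorikova \cite{kroshnin} obtain asymptotic normality if $\E\tr\Sigma<\infty$ and $\Sigma$ is invertible with positive probability. For general $\Hbb$, Santoro and Panaretos \cite{santoro} show that the same two conditions, with ``injective'' for ``invertible'', give existence, uniqueness and consistency. Their central limit theorem needs much more: almost every realisation of $\Sigma$ must be bounded above and below by multiples of one fixed operator. Jaffe and Santoro \cite{jaffe} use that hypothesis too, for large deviations. On the non-asymptotic side, Le Gouic, Paris, Rigollet and Stromme \cite{legouic} treat general Wasserstein barycentres. In the Gaussian case, their bound reads
\begin{equation}\label{eq:lprs}
\E\,\Pi^2(\emp,\Xi)\le\frac{4\sigma^2}{(1-\beta+\alpha)^2\,n},\qquad\sigma^2=\Psi(\Xi),
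\end{equation}
provided that the optimal map $T$ from $\Xi$ to $\Sigma$ satisfies $\alpha I\preceq T\preceq\beta I$ with $\beta-\alpha<1$. Chewi, Maunu, Rigollet and Stromme \cite{chewi} showed that a lower bound on $T$ alone gives quadratic growth of $\Psi$. As we shall see, non-degeneracy of $\Psi$ does not by itself give a parametric rate in infinite dimensions.

In this paper we assume that $\E\tr\Sigma<\infty$ and that $\Xi$ is injective, and we prove the following.
\begin{enumerate}
\item Suppose that $T$ is bounded below on some event of positive probability. Then $\E\,\Pi^2(\emp,\Xi)=O(1/n)$ with an explicit constant (Theorem~\ref{thm:rate}), and the central limit theorem holds (Theorem~\ref{thm:clt}). This contains the central limit theorems of \cite{santoro} and \cite{kroshnin} described above (Proposition~\ref{prop:fixed}). It also improves \eqref{eq:lprs} to $4\sigma^2/(\alpha^2n)$, with no upper bound on $T$.
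\item Suppose only that the Hessian of $\Psi$ is non-degenerate in the sense of \Cc2 below. When $\E\|T\|_\infty<\infty$, this is the classical requirement that the Hessian be invertible \cite{bp}. Let $\tau(x)$ be the sum of the eigenvalues of $\Xi$ of index larger than $x$. Then $\Pi^2(\emp,\Xi)=O_\Pbb(n^{-1}+\tau(e^{c_0n}))$, and the central limit theorem holds if $\tau(x)\log x\to0$ (Theorem~\ref{thm:clt}).
\item The hypotheses in 2 cannot be dropped (Theorem~\ref{thm:counter}). The rate is attained for every $\Xi$, up to the value of $c_0$, so that $\tau(x)\log x\to0$ is the exact threshold (Corollary~\ref{cor:iff}). Under the finite-dimensional assumptions alone, convergence can be arbitrarily slow.
\end{enumerate}
Our conditions are sharp for classes of laws, but are not necessary for each individual law. For instance, commuting injective covariances always obey the central limit theorem. We do not treat singular barycentres, which can occur even if $\Sigma$ is injective \cite{zemel}.

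The main obstacle is that averages of independent bounded operators need not converge in operator norm. We get around it by shrinking the optimal maps one at a time, so that their average stays below a prescribed barrier. This adapts the method of Batson, Spielman and Srivastava \cite{bss}, in the randomised form of Cohen, Musco and Pachocki \cite{cmp}. A second ingredient turns a Hessian bound into global quadratic growth, by means of the matrix completion behind Arveson's distance formula \cite{arveson,parrott}. The counterexamples rely on directions that the sample fails to see, an idea from stochastic convex optimisation \cite{ssss,feldman}.

\section{Motivating Applications}

Here are two settings that fall outside the hypothesis of \cite{santoro} and are covered below.

\paragraph*{Populations of unequal smoothness.}
Suppose that $\Sigma\preceq C(\Sigma)R$ for an injective $R\in\Ks$ and an integrable $C(\Sigma)$, and that $\Sigma\succeq cR$ for some fraction of the population. For example, $R$ may be the covariance of Brownian motion, while the other subjects have integrated Brownian or finite-rank covariances. The reproducing kernel Hilbert spaces then differ between subjects. Proposition~\ref{prop:fixed} shows that the rough subjects alone secure the central limit theorem.

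\paragraph*{Random deformations of a template.}
Let $\Sigma=T\Xi T$ with $T\succeq0$, $\E T=I$ and $\E\tr\Sigma<\infty$. If $T$ is an injective compact perturbation of $I$, then it is bounded below. Our results apply, whether or not $T$ preserves the range of $\Xi^{1/2}$. If $T$ is never bounded below but $\E\|T\|_\infty<\infty$, an invertible Hessian and eigenvalues of order $j^{-1-\delta}$, $\delta>0$, are enough.

\section{Background and Notation}

\subsection{Preliminaries}

The space $\Hbb$ is real. We write $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and $\Bs_2,\Bs_1$ for the last two classes. On $\Bs_2$ we use $\ip C{C'}=\tr C^*C'$. The notation $F\succ0$ means that $F$ is non-negative and injective; we also call such an $F$ \emph{regular}. For vectors $x,z$, the operator $xz^*$ sends $u$ to $\ip zux$. A bar denotes an average over $i=1,\dots,n$.

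We use the operator monotonicity of the square root, and the following results.
\begin{enumerate}
\item[(F1)] (Douglas \cite{douglas}.) If $CC^*\preceq c\,C'C'^*$, then $C=C'J$ for a bounded $J$.
\item[(F2)] (Araki--Yamagami \cite{araki}.) $\|(CC^*)^{1/2}-(C'C'^*)^{1/2}\|_2\le\sqrt2\,\|C-C'\|_2$.
\item[(F3)] (Parrott \cite{parrott}.) Suppose that three blocks of a $2\times2$ block matrix are given, and that the complete block row and block column have operator norm at most $b$. Then the fourth block can be chosen so that the whole matrix has norm at most $b$.
\item[(F4)] (Tropp \cite[Theorem 1.3]{tropp}.) If $Z_1,\dots,Z_n$ are i.i.d.\ $m\times m$ matrices with $0\preceq Z_i\preceq I$, then $\Pbb\{\|\bar Z-\E Z_1\|_\infty\ge t\}\le2m\,e^{-nt^2/8}$.
\end{enumerate}

\subsection{Optimal Transportation and Aligned Factors}

We work with factors of covariances, as in \cite{pigoli,masarotto,yun}. For $C,Y\in\Bs_2$, put
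\[
G_Y(C)=2\|Y^*C\|_1-2\ip YC\ \ge0.
\]
The definition of $\Pi$ can then be written as
\begin{equation}\label{eq:dist}
\Pi^2(CC^*,YY^*)=\|C\|_2^2+\|Y\|_2^2-2\|Y^*C\|_1=\|C-Y\|_2^2-G_Y(C).
\end{equation}

Let $B\in\Bs_2$ with $B\succ0$. We say that $Y\in\Bs_2$ is \emph{aligned} with $B$ if $BY\succeq0$. In that case $G_Y(B)=0$, so $\Pi(YY^*,B^2)=\|Y-B\|_2$. Every $F\in\Ks$ has exactly one aligned factor. To see this, write the polar decomposition $BF^{1/2}=SU$, where $S=(BFB)^{1/2}$. Then $Y=F^{1/2}U^*$ satisfies $YY^*=F$ and $BY=S$, and any aligned factor must satisfy $BY=S$.

The optimal map from $B^2$ to $F$ is $T=YB^{-1}$, defined on $\ran B$. It may be unbounded. Inequalities involving $T$ are meant as inequalities of forms on $\ran B$. Thus $W\preceq T$ means $BWB\preceq S$.

For a bounded $W\succeq0$, define the pseudometric $\Pi_W(F,F')=\Pi(W^{1/2}FW^{1/2},W^{1/2}F'W^{1/2})$. It satisfies $\Pi_W(CC^*,C'C'^*)\le\|W^{1/2}(C-C')\|_2$. In finite dimensions, equality holds after multiplying $C$ or $C'$ on the right by a suitable orthogonal matrix.

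\begin{lemma}\label{lem:G}
Let $B\succ0$ and $C=B+H$ belong to $\Bs_2$.
\begin{enumerate}
\item[(i)] $G_Y(C)$ is subadditive and positively homogeneous in $Y$.
\item[(ii)] If $Y$ is aligned with $B$, then $G_Y(C)\le4\|Y\|_2\|H\|_2$. If $C$ is aligned with $B$, then $G_B(C)=0$.
\item[(iii)] For bounded $W\succeq0$, we have $G_{WB}(C)=\ip H{WH}-\Pi_W^2(CC^*,B^2)$.
\item[(iv)] If $Y_i$ is the factor of $\Sigma_i$ aligned with $B$, then
\begin{equation}\label{eq:basic}
\Psi_n(B^2)-\Psi_n(CC^*)=2\ip{\bar Y-B}H+\frac1n\sum_{i=1}^nG_{Y_i}(C)-\|H\|_2^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the triangle inequality for the trace norm. For (ii), use $\|Y^*C\|_1\le\ip YB+\|Y^*H\|_1$ and Cauchy--Schwarz; the second claim is immediate. Parts (iii) and (iv) follow from \eqref{eq:dist}.
\end{proof}

The function $G$ plays the role of the hugging function of \cite{legouic}.

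\subsection{The Tangent Space}\label{sec:tangent}

Let $\lambda_1\ge\lambda_2\ge\dots>0$ be the eigenvalues of $B^2$, with eigenvectors $e_j$, and let $P_m$ project onto the first $m$ of them. We call $H$ \emph{finitely supported} if $H=P_mHP_m$ for some $m$. The tangent space at $B^2$ is
\[
\Tan=\{H\in\Bs_2:\ BH=H^*B\}.
\]
It is the orthogonal complement of the operators $BK$, with $K\in\Bs_2$ skew-adjoint. Let $\pr$ be the orthogonal projection onto $\Tan$. For bounded $W\succeq0$, set
\[
N_W(H)=\inf_{K^*=-K}\|W^{1/2}(H+BK)\|_2.
\]
Then $N_W^2$ is a quadratic form, $N_W(H)=N_W(\pr H)$, and $N_I(H)=\|\pr H\|_2$.

\begin{lemma}\label{lem:tangent}
The projection $\pr$ maps the self-adjoint elements of $\Bs_2$ isomorphically onto $\Tan$. Moreover, for $x,z\in\Hbb$ and $0\preceq W\preceq I$,
\begin{equation}\label{eq:rankone}
N_I(xe_k^*)^2\ge\sum_j\frac{\lambda_k}{\lambda_j+\lambda_k}\ip x{e_j}^2,\qquad
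N_W(xe_k^*)^2\le2\|W^{1/2}(x-Bz)\|^2+2\lambda_k\|z\|^2.
\end{equation}
\end{lemma}

\begin{proof}
With $b_j=\sqrt{\lambda_j}$, we have $(\pr H)_{jl}=b_l(b_lH_{jl}+b_jH_{lj})/(b_j^2+b_l^2)$. For self-adjoint $H$, this multiplies the norm of each pair of entries $(H_{jl},H_{lj})$ by a number in $[2^{-1/2},1]$, which proves the first claim. The same formula gives the lower bound in \eqref{eq:rankone}. For the upper bound, take $K=e_kz^*-ze_k^*$.
\end{proof}

\section{Random Covariance Operators and their Fr\'echet Means}

We first recall the assumptions of \cite{santoro}, with their labels.
\begin{enumerate}
\item[\A1] $\E\tr\Sigma<\infty$.
\item[\A2] $\Pbb\{\Sigma\succ0\}>0$.
\item[\Btwo] For some regular $R\in\Ks$, almost surely $c(\Sigma)R\preceq\Sigma\preceq C(\Sigma)R$, where $c(\Sigma)>0$ and $\E\,C(\Sigma)<\infty$.
\end{enumerate}
We always assume \A1. Population and empirical barycentres then exist \cite{santoro,masarotto}, and $\emp$ denotes any measurable choice of the latter.

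Suppose that $\Xi\succ0$ is a population barycentre. We put $B=\Xi^{1/2}$ and use the notation of Section~\ref{sec:tangent}. Let $Y$ be the factor of $\Sigma$ aligned with $B$, and let
\[
S=BY,\qquad T=YB^{-1},\qquad\sigma^2=\Psi(\Xi)=\E\|Y-B\|_2^2,\qquad\tau(x)=\sum_{j>x}\lambda_j.
\]
Our conditions are as follows.
\begin{enumerate}
\item[\Cc1] There is a random variable $w\ge0$ with $\E w>0$ such that $T\succeq wI$ almost surely.
\item[\Cc2] There are $\kappa>0$ and a random operator $W$, with $0\preceq W\preceq I$ and $W\preceq T$, such that $\E N_W(H)^2\ge\kappa\|H\|_2^2$ for all $H\in\Tan$.
\item[\Cc3] $\tau(x)\log x\to0$ as $x\to\infty$.
\end{enumerate}
Condition \Cc1 only constrains an event of positive probability. It implies \Cc2, with $W=\min(w,1)I$. Condition \Cc3 holds whenever $\sum_j\lambda_j\log j<\infty$.

To interpret \Cc2, we introduce the Hessian, whose finite-dimensional form appears in \cite{kroshnin}. For finitely supported $H$, the expression $N_T(H)=\inf_K\|S^{1/2}(B^{-1}H+K)\|_2$ makes sense even if $T$ is unbounded. For self-adjoint, finitely supported $\Delta$, minimising entry by entry in an eigenbasis of $S$ gives
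\begin{equation}\label{eq:harmonic}
N_T(B\Delta)^2=\ip\Delta{\mathcal M_S\Delta}.
\end{equation}
Here $\mathcal M_S$ multiplies the $(j,l)$ entry in that basis by $2s_js_l/(s_j+s_l)$, where the $s_j$ are the eigenvalues of $S$ and $0/0=0$. Proposition~\ref{prop:fixed} gives $\E S=\Xi$, so $\E N_T(H)^2\le\|H\|_2^2$. Hence there is a unique operator $0\preceq\Hess\preceq I$ on $\Tan$ with
\[
\ip H{\Hess H}=\E N_T(H)^2\qquad\text{for finitely supported }H\in\Tan.
\]
It is half the Hessian of $\Psi$ at $\Xi$; see Lemma~\ref{lem:expansion}.

Condition \Cc2 implies $\Hess\succeq\kappa I$. Conversely, if $\Hess$ is invertible and $\E\|T\|_\infty<\infty$, then \Cc2 holds with $W=L^{-1}T\,\ind\{\|T\|_\infty\le L\}$ for large $L$. Indeed, the discarded event contributes at most $\E[\|T\|_\infty\ind\{\|T\|_\infty>L\}]\,\|H\|_2^2$ to $\E N_T(H)^2$.

\subsection{Fixed-Point Equation and Regularity}

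Part (i) below is a form of the fixed-point equation and the domination inequality of \cite{agueh,masarotto,santoro}. Part (ii) gives a criterion for \Cc1 that does not involve $\Xi$.

\begin{proposition}\label{prop:fixed}
Assume \A1.
\begin{enumerate}
\item[(i)] Every barycentre satisfies $\Xi\preceq\E\Sigma$, and if $\Xi\succ0$ then $\E Y=B$. Conversely, let $\Xi\succ0$ and $\Sigma=T\Xi T$, where $T\succeq0$ is almost surely bounded and $\E T=I$. Then $\Xi$ is a barycentre of $\Sigma$.
\item[(ii)] Suppose that, for some $c>0$, the event $\{\Sigma\succ0,\ \Sigma\succeq c\,\E\Sigma\}$ has positive probability. Then $\Xi\succ0$ and \Cc1 holds. This is the case under \Btwo, and also under \A2 if $\dim\Hbb<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Without assuming $\Xi\succ0$, let $B=\Xi^{1/2}$, take the polar decomposition $B\Sigma^{1/2}=SU$, and put $Y=\Sigma^{1/2}U^*$. Then $YY^*\preceq\Sigma$, and
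\[
\Pi^2(CC^*,\Sigma)\le\tr\Sigma+\|C\|_2^2-2\ip YC,
\]
with equality at $C=B$. So $B$ minimises $\|C\|_2^2-2\ip{\E Y}C$, which means $B=\E Y$. Jensen's inequality now gives $\Xi\preceq\E YY^*\preceq\E\Sigma$.

For the converse, take $Y=TB$ and $C=B+H$. By \eqref{eq:dist} and Lemma~\ref{lem:G}(iii), $\Psi(CC^*)\ge\E\|C-Y\|_2^2-\|H\|_2^2=\Psi(\Xi)$.

(ii) Suppose that $\Xi v=0$ for a unit vector $v$. Put $M=\Sigma^{1/2}\Xi\Sigma^{1/2}$ and $u=\Sigma^{1/2}v$. Since $\int_0^\infty\log(1+a/s^2)\,ds=\pi\sqrt a$, the formula for the determinant of a rank-one update gives
\[
\tr(M+tuu^*)^{1/2}-\tr M^{1/2}=\frac1\pi\int_0^\infty\log\big(1+t\ip u{(M+s^2)^{-1}u}\big)\,ds.
\]
The expectation of this quantity is at most $t/2$, because $\Psi(\Xi+tvv^*)\ge\Psi(\Xi)$. Divide by $t$ and let $t\downarrow0$. By monotone convergence, $\int_0^\infty\ip u{(M+s^2)^{-1}u}\,ds<\infty$ almost surely. That is, $u\in\ran M^{1/4}$.

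On the given event, (i) yields $M\preceq\Sigma^2/c$, so $M^{1/2}\preceq\Sigma/\sqrt c$. By (F1), $M^{1/4}=\Sigma^{1/2}J$ for a bounded $J$. As $\Sigma$ is injective, it follows that $v\in\ran J$ and $\Xi=JJ^*\Sigma JJ^*$. But then $\Xi v=0$ forces $J^*v=0$, a contradiction. Thus $\Xi\succ0$.

On the same event $B\Sigma B\succeq c\,\Xi^2$, so $T\succeq\sqrt c\,I$. Finally, \Btwo{} gives $\E\Sigma\preceq\E C(\Sigma)\,\Sigma/c(\Sigma)$ almost surely, and the finite-dimensional claim is clear.
\end{proof}

\subsection{Rate of Convergence}

We begin with the barrier construction. Let $\dim\Hbb<\infty$, and let $A_1,\dots,A_n$ be i.i.d.\ non-negative matrices with mean $M$ and finite second moment. Given $\eps,\alpha>0$, put $X_0=\eps I$ and
\begin{equation}\label{eq:recursion}
U_i=X_{i-1}+\frac Mn,\qquad X_i^{-1}=U_i^{-1}+\frac\alpha nU_i^{-1}A_iU_i^{-1},\qquad\widetilde A_i=n(U_i-X_i).
\end{equation}
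Note that $0\prec X_i\preceq U_i$, and that $U_i$ is independent of $A_i$.

\begin{lemma}\label{lem:barrier}
We have $X_n+\frac1n\sum_i\widetilde A_i=M+\eps I$. Moreover, for all $B\succ0$ and all $C$,
\begin{equation}\label{eq:dual}
2\|BA_iC\|_1\le\ip C{\widetilde A_iC}+\frac1\alpha\ip B{A_iB}+\frac1n\ip{A_iB}{U_i^{-1}A_iB}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is a telescoping sum. If $A_i$ is invertible, Woodbury's identity gives
\begin{equation}\label{eq:woodbury}
\widetilde A_i^{-1}=(\alpha A_i)^{-1}+U_i^{-1}/n.
\end{equation}
Then \eqref{eq:dual} is the inequality $2\|BA_iC\|_1\le\|\widetilde A_i^{1/2}C\|_2^2+\|\widetilde A_i^{-1/2}A_iB\|_2^2$. Singular $A_i$ follow by continuity.
\end{proof}

The next inequality holds in any dimension and needs no regularity of the maps. By Proposition~\ref{prop:fixed}, it applies to every law with a regular barycentre. For $n=1$ it is an equality.

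\begin{proposition}\label{prop:offset}
Let $\Xi=B^2\succ0$, and let $\Sigma_i=Y_iY_i^*$, where the $Y_i$ are i.i.d.\ and aligned with $B$. Assume that $\E Y_i=B$ and $\sigma^2=\E\|Y_i-B\|_2^2<\infty$. Then, for all $\eps>0$,
\[
\E\sup_{F\in\Ks}\Big\{\Psi_n(\Xi)-\Psi_n(F)-\eps\,\Pi^2(F,\Xi)\Big\}\le\frac{\sigma^2}{n\eps+1}.
\]
\end{proposition}

\begin{proof}
For $F=CC^*$, the expression in braces equals
\begin{equation}\label{eq:braces}
\frac2n\sum_i\big(\|Y_i^*C\|_1-\ip{Y_i}B\big)+2\eps\|BC\|_1-(1+\eps)\|C\|_2^2+(1-\eps)\|B\|_2^2.
\end{equation}
It is continuous in $(Y_i,B,C)$, and vanishes at $C=B$. Replacing $Y_i$ and $B$ by $P_mY_iP_m$ and $P_mB$ preserves the hypotheses and does not increase $\sigma^2$. By Fatou's lemma, we may therefore assume $\dim\Hbb<\infty$.

Use \eqref{eq:recursion} with $A_i=Y_iB^{-1}$, $M=I$ and $\alpha=1+x_0$, where $x_0=1/(n\eps)$. Put $V_i=X_i^{-1}/n$ and $p(x)=x/(1+x)$. Then $U_i^{-1}/n=p(V_{i-1})$ and
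\[
\E[V_i\mid A_1,\dots,A_{i-1}]=p(V_{i-1})+\alpha\,p(V_{i-1})^2.
\]
Since $p$ is increasing, for $x\ge0$ we have
\[
p(x)+\alpha p(x)^2=x+p(x)^2(x_0-x)\le x+p(x_0)^2(x_0-x).
\]
The right side is affine and increasing in $x$, and fixes $x_0$. By induction, $\E V_i\preceq x_0I$. Bounding the concave function $p$ by its tangent at $x_0$, we also get $\E p(V_i)\preceq p(x_0)I$. In other words,
\[
\E X_n^{-1}\preceq\frac I\eps,\qquad\frac1n\E U_i^{-1}\preceq\frac I{n\eps+1}.
\]

Now insert \eqref{eq:dual} in \eqref{eq:braces}, together with $2\eps\|BC\|_1\le\ip C{X_nC}+\eps^2\ip B{X_n^{-1}B}$. By Lemma~\ref{lem:barrier}, the terms involving $C$ cancel. So \eqref{eq:braces} is at most
\[
(\alpha^{-1}-2)\ip{\bar Y}B+\frac1{n^2}\sum_i\ip{Y_i}{U_i^{-1}Y_i}+\eps^2\ip B{X_n^{-1}B}+(1-\eps)\|B\|_2^2.
\]
Since $U_i$ and $Y_i$ are independent, the expectation of this bound is at most
\[
(\alpha^{-1}-1)\|B\|_2^2+\frac{\E\|Y_1\|_2^2}{n\eps+1}=\frac{\sigma^2}{n\eps+1}.\qedhere
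\]
\end{proof}

\begin{theorem}\label{thm:rate}
Assume \A1, $\Xi\succ0$ and \Cc1. Put $\kappa=\E w$ and $\nu^2=\operatorname{Var}(w)\tr\Xi$. Then, for every $n$,
\[
\E\,\Pi^2(\emp,\Xi)\le\frac{4(\sigma+3\nu)^2}{\kappa^2n}\le\frac{64\,\E\tr\Sigma}{\kappa^2n}.
\]
In particular, if $T\succeq\kappa I$ almost surely for a constant $\kappa>0$, the bound is $4\sigma^2/(\kappa^2n)$.
\end{theorem}

\begin{proof}
Since $\E Y=B$, we have $\kappa\le1$. Replacing $w$ by $tw$ and letting $t\uparrow1$, we may assume $\kappa<1$. Write $Y_i=w_iB+(1-\kappa)Y_i'$. The $Y_i'$ are aligned with $B$ and have mean $B$. Their variance $\sigma'^2$ satisfies $(1-\kappa)\sigma'\le\sigma+\nu$.

Let $C=B+H$ be the aligned factor of $\emp$, so that $\|H\|_2=\Pi(\emp,\Xi)$. Apply Proposition~\ref{prop:offset} to the $Y_i'$, with $\eps=\kappa/(2-2\kappa)$. By \eqref{eq:basic},
\[
2\ip{\bar Y'-B}H+\frac1n\sum_iG_{Y_i'}(C)\le(1+\eps)\|H\|_2^2+r,\qquad\E r\le\frac{\sigma'^2}{n\eps}.
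\]
Lemma~\ref{lem:G} gives $G_{Y_i}(C)\le(1-\kappa)G_{Y_i'}(C)$. Also, \eqref{eq:basic} is non-negative for the original sample, because $\emp$ is a minimiser. Combining these facts,
\[
\tfrac\kappa2\|H\|_2^2\le2|\bar w-\kappa|\,\|B\|_2\|H\|_2+(1-\kappa)r.
\]
The number $x=\kappa(n\E\|H\|_2^2)^{1/2}$ is finite, since $\emp\preceq\bar\Sigma$. Taking expectations gives $x^2\le4\nu x+4(\sigma+\nu)^2$, and so $x\le2\sigma+6\nu$.

Finally, $\sigma^2$ and $\nu^2$ are both at most $\E\tr\Sigma$; for the latter, note that $w\|B\|_2^2\le\ip YB$.
\end{proof}

In \eqref{eq:lprs} one necessarily has $\beta\ge1$, so Theorem~\ref{thm:rate} is always at least as strong. For the central limit theorem we need a variant of Proposition~\ref{prop:offset} with a remainder of smaller order than $1/n$.

\begin{lemma}\label{lem:small}
Let $h$ be self-adjoint and finitely supported, and let $B_n=B+h/\sqrt n$. For each large $n$, let $Z_n\in\Bs_2$ be random and aligned with $B_n$, with $\E Z_n=M_nB_n$ and $0\preceq M_n\preceq2I$. Assume that $Z_n$ converges in $L^2(\Pbb;\Bs_2)$, and let $Z_{n,1},\dots,Z_{n,n}$ be independent copies of $Z_n$. Then for every $\eps>0$ there are random variables $r_n\ge0$, with $n\E r_n\to0$, such that for all $H\in\Bs_2$
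\[
\frac1n\sum_{i=1}^nG_{Z_{n,i}}(B_n+H)\le\ip H{M_nH}+\eps\|H\|_2^2+r_n.
\]
\end{lemma}

\begin{proof}
We take $\eps\le1$ and prove the claim with $4\eps$ in place of $\eps$. Let $r_n$ be the smallest admissible remainder. Fix $L>0$, and $k$ with $h=P_khP_k$. We shall show that
\begin{equation}\label{eq:smallclaim}
n\E r_n\le\frac2{\eps^2}\Big(\E\|(I-P_k)Z_n\|_2^2+\E\|Z_n\|_2^2\ind\{\|Z_n\|_2>L\}\Big)+\frac cn,
\end{equation}
where $c$ depends only on $\eps$, $L$ and upper bounds for $\|B_n^{-1}P_k\|_\infty$ and $\E\|Z_n\|_2^2$. This suffices: by $L^2$ convergence, the bracket is small uniformly in $n$ when $k$ and $L$ are large. Compressing by $P_m$ and using Fatou's lemma as before, we may assume $\dim\Hbb<\infty$. We drop the index $n$ from $B_n$, $M_n$ and $Z_{n,i}$.

Use \eqref{eq:recursion} with $A_i=Z_iB^{-1}$ and $\alpha=1$, and put $\Gamma_i=U_i^{-1}/n$. Completing the square in \eqref{eq:dual}, with the help of \eqref{eq:woodbury}, gives
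\[
G_{Z_i}(B+H)\le\|\widetilde A_i^{1/2}(H-\Gamma_iZ_i)\|_2^2\le(1+\eps)\ip H{\widetilde A_iH}+\frac2\eps\,q_i,
\]
where
\[
q_i=\ip{Z_i}{\Gamma_i\widetilde A_i\Gamma_iZ_i}=\frac1n\big\langle Z_i,\big[U_i^{-1}-(U_i+A_i/n)^{-1}\big]Z_i\big\rangle.
\]
By Lemma~\ref{lem:barrier}, $(1+\eps)\frac1n\sum_i\widetilde A_i\preceq M+4\eps I$. Hence $r_n\le2\bar q/\eps$.

We now bound the means of $U_i^{-1}$ and $U_i$. First,
\[
\E[X_i^{-1}\mid A_1,\dots,A_{i-1}]=U_i^{-1}+\tfrac1nU_i^{-1}MU_i^{-1}\preceq(U_i-M/n)^{-1}=X_{i-1}^{-1}.
\]
Therefore $\E U_i^{-1}\preceq\E X_{i-1}^{-1}\preceq I/\eps$. Second, \eqref{eq:woodbury} gives $A_j-\widetilde A_j\preceq A_j\Gamma_jA_j$. By independence,
\[
\E U_i=\eps I+\frac Mn+\frac1n\sum_{j<i}\E(A_j-\widetilde A_j)\preceq\eps I+\frac1n\Big(M+\frac{\E A_1^2}\eps\Big).
\]

Put $\Phi=\eps^{-1}P_kZ_i\ind\{\|Z_i\|_2\le L\}$, which is independent of $U_i$. Note that $\|A_iP_k\|_\infty\le\|Z_i\|_2\|B^{-1}P_k\|_\infty$. Thus, with $c$ as above,
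\begin{align*}
\E\ip{Z_i}{(U_i+A_i/n)^{-1}Z_i}&\ge2\E\ip{Z_i}\Phi-\E\ip\Phi{(U_i+A_i/n)\Phi}\\
&\ge\eps^{-1}\E\|P_kZ_i\|_2^2\ind\{\|Z_i\|_2\le L\}-c/n.
\end{align*}
Subtracting this from $\E\ip{Z_i}{U_i^{-1}Z_i}\le\eps^{-1}\E\|Z_i\|_2^2$ bounds $n\E q_i$, and proves \eqref{eq:smallclaim}.
\end{proof}

\subsection{From the Hessian to Quadratic Growth}

Matrix concentration applies to the quadratic forms $N_W^2$, but not directly to the distances $\Pi_W$. The following deterministic lemma passes from the former to the latter. Its constant depends neither on the dimension nor on $B$.

\begin{lemma}\label{lem:growth}
Let $\dim\Hbb<\infty$, $B\succ0$ and $0\preceq W_1,\dots,W_n\preceq I$. Suppose that $\frac1n\sum_iN_{W_i}^2\ge\kappa N_I^2$ for some $\kappa\in(0,1]$. Then, for every $F\in\Ks$,
\[
\Pi(F,B^2)\le44\,\kappa^{-3/2}\sqrt D,\qquad\text{where }D=\frac1n\sum_i\Pi_{W_i}^2(F,B^2).
\]
\end{lemma}

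\begin{proof}
\emph{Step 1: rank-one directions.} Let $C=F^{1/2}$. Choose orthogonal $V_i$ such that $E_i=W_i^{1/2}(C-BV_i)$ satisfies $\|E_i\|_2=\Pi_{W_i}(F,B^2)$. Put $\mathcal E=\frac1n\sum_iE_i^*E_i$, so that $\tr\mathcal E=D$. Apply \eqref{eq:rankone} with $x=Cu$ and $z=V_iu$, and average over $i$. For all $u$ and $k$, we obtain
\begin{equation}\label{eq:corner}
\kappa\sum_j\frac{\lambda_k}{\lambda_j+\lambda_k}\ip{Cu}{e_j}^2\le2\ip u{\mathcal Eu}+2\lambda_k\|u\|^2.
\end{equation}

\emph{Step 2: $F$ is close to a dominated covariance.} Let $(u_l)$ be an eigenbasis of $\mathcal E$, with eigenvalues $\mu_l$. Consider the matrix of $B^{-1}C$ with rows indexed by $(e_j)$ and columns by $(u_l)$. Keep only its entries on the staircase $\{(j,l):\mu_l\le\lambda_j\}$.

By \eqref{eq:corner}, each rectangle $\{j\le k\}\times\{l:\mu_l\le\lambda_k\}$ has squared operator norm at most $8/\kappa$. Applying (F3) to one row after another, we can complete the staircase to an operator $\Delta$ with $\|\Delta\|_\infty^2\le8/\kappa$.

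Put $R=C-B\Delta$. The vector $Ru_l$ has only coordinates $j\ge k$, where $k$ is the first index with $\lambda_k<\mu_l$; it is zero if there is no such index. On these coordinates, $Cu_l$ has squared norm at most $8\mu_l/\kappa$, by \eqref{eq:corner}. So does $B\Delta u_l$, since $\lambda_k<\mu_l$. Summing over $l$ gives $\|R\|_2^2\le32D/\kappa$.

\emph{Step 3: the dominated case.} Let $F'=B\Delta\Delta^*B$, and let $H_0$ solve $H_0B+BH_0^*=F'-B^2$. Any two solutions differ by $BK$ with $K$ skew, so $N_W(H_0)$ does not depend on the choice.

For every orthogonal $V$, one solution is $\frac12(B\Delta V-B)(\Delta V+I)^*$. Choosing $V$ optimally for $W_i$, we get
\[
N_{W_i}(H_0)\le\sqrt{8/\kappa}\;\Pi_{W_i}(F',B^2).
\]
On the other hand, write the optimal map from $B^2$ to $F'$ as $I+A$, so that $A\succeq-I$ and $\Pi(F',B^2)=\|AB\|_2$. Then
\[
2\ip{AB}{H_0}=\tr A(F'-B^2)=\tr(2A^2+A^3)B^2\ge\|AB\|_2^2.
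\]
Since $AB\in\Tan$, this gives $\Pi(F',B^2)\le2N_I(H_0)$.

Finally, $\Pi(F,F')$ and $\Pi_{W_i}(F,F')$ are at most $\|R\|_2$. The hypothesis and the triangle inequality yield
\[
\Pi(F,B^2)\le\|R\|_2+\frac{\sqrt{32}}\kappa\big(\sqrt D+\|R\|_2\big)\le44\,\kappa^{-3/2}\sqrt D.\qedhere
\]
\end{proof}

\subsection{Central Limit Theorem}

Throughout this subsection we assume \A1 and $\Xi\succ0$. Optimal maps are not continuous in operator norm under general perturbations of $\Xi$ \cite{santoro}, so we do not expand around $\emp$. Instead, we expand at deterministic points $B+h/\sqrt n$, with $h$ finitely supported. We then bound the distance from $\emp$ to such a point by the size of the empirical gradient there.

For self-adjoint $h\in\Bs_2$, write $\mathcal Lh=\Hess\,\pr h$.

\begin{lemma}\label{lem:expansion}
Let $h$ be self-adjoint and finitely supported, and let $B_t=B+th$. Let $Y_t$ be the factor of $\Sigma$ aligned with $B_t$, and $T_t=Y_tB_t^{-1}$. For $t$ in a deterministic neighbourhood of $0$:
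\begin{enumerate}
\item[(i)] $T_t\succeq T/2$;
\item[(ii)] $\E Y_t=M_tB_t$ with $\|M_t-I\|_\infty=O(t)$, and $(\E Y_t-B_t)/t\to-\mathcal Lh$ in $\Bs_2$ as $t\to0$;
\item[(iii)] $Y_t\to Y$ in $L^2(\Pbb;\Bs_2)$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B_t=BJ$, with $J=I+tB^{-1}h$ invertible. Then $JJ^*=I+D_t$, where $D_t=2t\Delta+O(t^2)$ in operator norm and $2\Delta=B^{-1}h+hB^{-1}$. We have $J^*BT_tBJ=B_tY_t=(J^*S^2J)^{1/2}$.

Put $R_s=S^2(S^2+s^2)^{-1}$. The formula $\sqrt a=\frac2\pi\int_0^\infty a(a+s^2)^{-1}ds$ gives
\[
BT_tB=\frac2\pi\int_0^\infty S(SJJ^*S+s^2)^{-1}S\,ds=\frac2\pi\int_0^\infty R_s^{1/2}\big(I+R_s^{1/2}D_tR_s^{1/2}\big)^{-1}R_s^{1/2}\,ds.
\]
Since $\frac2\pi\int R_s\,ds=S$, this proves (i).

Evaluating the integral entrywise shows that $\frac4\pi\int R_s\Delta R_s\,ds=\mathcal M_S\Delta$. In particular, $\pm\mathcal M_S\Delta\preceq\|\Delta\|_\infty S$. Expanding the inverse above, we find a deterministic $c$ with
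\[
-ct^2S\preceq BT_tB-S+t\mathcal M_S\Delta\preceq ct^2S.
\]
Take expectations and use $\E S=B^2$. This gives $\E Y_t=M_tB_t$, with $M_t=I-tL+O(t^2)$ in operator norm. Here $L$ is the bounded self-adjoint operator defined by $BLB=\E\mathcal M_S\Delta$.

For self-adjoint, finitely supported $\Delta'$, polarising \eqref{eq:harmonic} gives
\[
\ip{LB}{B\Delta'}=\E\ip{\mathcal M_S\Delta}{\Delta'}=\ip{\Hess\,\pr(B\Delta)}{\pr(B\Delta')}.
\]
Now $LB\in\Tan$, $\pr(B\Delta)=\pr h$, and the elements $\pr(B\Delta')$ are dense in $\Tan$. Hence $LB=\mathcal Lh$, which proves (ii).

Finally, $\|Y_t\|_2^2=\tr\Sigma=\|Y\|_2^2$ and $B_tY_t\to BY$. So $Y$ is the only weak limit point of $Y_t$ in $\Bs_2$, and the convergence is in norm. Dominated convergence gives (iii).
\end{proof}

\begin{proposition}\label{prop:stable}
Assume \Cc2. There are $c_0,c_1>0$, depending only on $\kappa$, with the following property. Let $h$ be self-adjoint and finitely supported, let $B_n=B+h/\sqrt n$, and let $Y_{n,i}$ be the factor of $\Sigma_i$ aligned with $B_n$. Then, with probability tending to one,
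\[
\Pi(\emp,B_n^2)\le c_1\Big(\|\bar Y_n-B_n\|_2+\tau(e^{c_0n})^{1/2}+r_n^{1/2}\Big),
\]
where $n\E r_n\to0$. Under \Cc1, with $\kappa=\E\min(w,1)$, the term involving $\tau$ can be omitted.
\end{proposition}

\begin{proof}
Let $C=B_n+H$ be the factor of $\emp$ aligned with $B_n$, and let $\bar G=\frac1n\sum_iG_{Y_{n,i}}(C)$. By \eqref{eq:basic},
\[
\|H\|_2^2\le2\|\bar Y_n-B_n\|_2\|H\|_2+\bar G.
\]
It is thus enough to show that, with probability tending to one,
\begin{equation}\label{eq:goal}
\bar G\le(1-\kappa_0)\|H\|_2^2+c\,\tau(e^{c_0n})+r_n,
\end{equation}
where $\kappa_0>0$ and $c$ depend only on $\kappa$.

Under \Cc1 this is quick. We may take $w\le1$. Apply Lemma~\ref{lem:small} to $Z_{n,i}=Y_{n,i}-\frac12w_iB_n$, whose hypotheses hold by Lemma~\ref{lem:expansion}. Since $G_{B_n}(C)=0$, we obtain \eqref{eq:goal} with $\kappa_0=\kappa/4$ and no $\tau$ term.

Now assume \Cc2, and let $(\Sigma_i,W_i)$ be independent copies of $(\Sigma,W)$. Set
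\[
\gamma=\frac{(\kappa/8)^{3/2}}{44},\qquad\beta=\frac{\kappa\gamma^2}{272},\qquad\eps=\frac{\beta\gamma^2}{32},\qquad c_0=\frac{\eps^2}{32},\qquad d=2\lceil e^{c_0n}\rceil.
\]
Write $P=P_d$ and $P^\perp=I-P$. Take $n$ so large that $h=PhP$, and that $B_n=BJ$ with $\|J^{\pm1}\|_\infty\le\sqrt2$. (If $\dim\Hbb<\infty$, take $P=I$, and $W^\sharp=0$ in Step 2.)

\emph{Step 1: the first $d$ coordinates.} On the space $P\Hbb$, the forms $N_{PW_iP}^2$ are i.i.d.\ and lie between $0$ and $N_I^2$. Their mean is at least $\kappa N_I^2$, since restricting $K$ to $P\Hbb$ increases the infimum defining $N_W$ and leaves $N_I$ unchanged. By (F4), outside an event of probability at most $4d^2e^{-n\eps^2/8}\to0$,
\[
\|P(\bar W-\E W)P\|_\infty\le\eps\qquad\text{and}\qquad\frac1n\sum_iN_{PW_iP}^2\ge\frac\kappa2N_I^2.
\]
The second inequality refers to the base point $PB$. On $P\Hbb$, right multiplication by $J^*$ maps $\{H'+B_nK\}$ onto $\{H'J^*+BK\}$, where $K$ ranges over skew matrices. It changes norms by a factor of at most $\sqrt2$. So the inequality also holds at the base point $PB_n$, with $\kappa/8$ in place of $\kappa/2$. Lemma~\ref{lem:growth} gives
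\[
\gamma^2\,\Pi^2(P\emp P,PB_n^2)\le\frac1n\sum_i\Pi_{W_i}^2(P\emp P,PB_n^2).
\]
Removing $P$ changes each of these distances by at most
\[
u=\|P^\perp C\|_2+\|P^\perp B_n\|_2\le\|P^\perp H\|_2+2\tau(d)^{1/2}.
\]
Consequently,
\[
\frac1n\sum_i\Pi_{W_i}^2(\emp,B_n^2)\ge\frac{\gamma^2}2\|H\|_2^2-4u^2\ge\frac{\gamma^2}2\|H\|_2^2-8\|P^\perp H\|_2^2-32\,\tau(d).
\]
We also have
\[
\ip H{(\bar W-\E W)H}\le\eps\|H\|_2^2+3\|H\|_2\|P^\perp H\|_2\le\Big(\eps+\frac{\gamma^2}4\Big)\|H\|_2^2+\frac9{\gamma^2}\|P^\perp H\|_2^2.
\]
By Lemma~\ref{lem:G}(iii), these two estimates give
\begin{equation}\label{eq:head}
\frac1n\sum_iG_{W_iB_n}(C)\le\ip H{(\E W)H}-\Big(\frac{\gamma^2}4-\eps\Big)\|H\|_2^2+\frac{17}{\gamma^2}\|P^\perp H\|_2^2+32\,\tau(d).
\end{equation}

\emph{Step 2: the remaining coordinates.} Let $s=\lambda_{d+1}$, and define an operator $W^\sharp$ by
\[
\ip x{W^\sharp x}=\inf_{z\in\Hbb}\big\{\|W^{1/2}(x-Bz)\|^2+s\|z\|^2\big\}.
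\]
Then $0\preceq W^\sharp\preceq W$, and $W^\sharp\preceq s(\Xi+s)^{-1}$ because $W\preceq I$. Hence
\[
\|W^\sharp B_n\|_2^2\le2\tr(BW^\sharp B)\le2\big(ds+\tau(d)\big)\le4\,\tau(d/2).
\]
By Lemma~\ref{lem:G}(ii),
\begin{equation}\label{eq:tail}
\tfrac14G_{W_i^\sharp B_n}(C)\le\eps\|H\|_2^2+\tau(d/2)/\eps.
\end{equation}
On the other hand, \Cc2 and \eqref{eq:rankone} with $k=d+1$ give
\[
\E W^\sharp\succeq\tfrac\kappa2\,s(\Xi+s)^{-1}\succeq\tfrac\kappa4P^\perp.
\]

\emph{Step 3: conclusion.} Put $Z_{n,i}=Y_{n,i}-\beta W_iB_n-\frac14W_i^\sharp B_n$. This is aligned with $B_n$, by Lemma~\ref{lem:expansion}(i) and because $\beta\le1/4$. It converges in $L^2$ to $Y_i-\beta W_iB$. For large $n$, Lemma~\ref{lem:expansion}(ii) and Step 2 show that its mean is $M_n'B_n$, with
\[
0\preceq M_n'\preceq(1+\eps)I-\beta\,\E W-\tfrac\kappa{16}P^\perp.
\]
Lemma~\ref{lem:small} therefore gives
\[
\frac1n\sum_iG_{Z_{n,i}}(C)\le(1+2\eps)\|H\|_2^2-\beta\ip H{(\E W)H}-\frac\kappa{16}\|P^\perp H\|_2^2+r_n.
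\]
Add $\beta$ times \eqref{eq:head}, and the average of \eqref{eq:tail}. The terms in $\E W$ and in $P^\perp H$ cancel. By subadditivity, we obtain \eqref{eq:goal} with $\kappa_0=\beta\gamma^2/8$.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{thm:clt}
Assume \A1, and let $\Xi\succ0$ be a barycentre of $\Sigma$. Suppose either that \Cc1 holds, or that \Cc2 and \Cc3 hold. Then $\mathcal L$ is an isomorphism from the self-adjoint elements of $\Bs_2$ onto $\Tan$, and
\[
\sqrt n\big(\emp^{1/2}-\Xi^{1/2}\big)=\mathcal L^{-1}\Big(\frac1{\sqrt n}\sum_{i=1}^n(T_i-I)\,\Xi^{1/2}\Big)+o_\Pbb(1)\qquad\text{in }\Bs_2,
\]
where $T_i$ is the optimal map from $\Xi$ to $\Sigma_i$. In particular, the left side converges in law to a centred Gaussian element $Z$ of $\Bs_2$, and $\sqrt n(\emp-\Xi)$ converges in law to $Z\Xi^{1/2}+\Xi^{1/2}Z$ in $\Bs_1$.

Under \Cc2 alone, $\Pi^2(\emp,\Xi)=O_\Pbb\big(n^{-1}+\tau(e^{c_0n})\big)$.
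\end{theorem}

\begin{proof}
The last claim is Proposition~\ref{prop:stable} with $h=0$. The operator $\mathcal L$ is an isomorphism by Lemma~\ref{lem:tangent}, since $\kappa I\preceq\Hess\preceq I$. The variables $Y_i-B=(T_i-I)B$ are centred and square integrable in $\Tan$. By the central limit theorem in Hilbert space, $h_n=\mathcal L^{-1}\sqrt n(\bar Y-B)$ has a centred Gaussian limit $Z$.

Fix a self-adjoint, finitely supported $h$, and use the notation of Proposition~\ref{prop:stable}. By Lemma~\ref{lem:expansion}(iii), the centred version of $n^{-1/2}\sum_i(Y_{n,i}-Y_i)$ tends to zero in $L^2$. Together with Lemma~\ref{lem:expansion}(ii), this gives
\[
\sqrt n(\bar Y_n-B_n)=\mathcal L(h_n-h)+o_\Pbb(1).
\]
Under \Cc3 we have $n\tau(e^{c_0n})\to0$. So in both cases, Proposition~\ref{prop:stable} and (F2) yield
\[
\big\|\sqrt n(\emp^{1/2}-B)-h\big\|_2\le\sqrt{2n}\;\Pi(\emp,B_n^2)\le\sqrt2\,c_1\|h_n-h\|_2+o_\Pbb(1),
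\]
where $c_1$ does not depend on $h$.

The sequence $(h_n)$ is tight. Given $\delta>0$, there is therefore a finite set of such $h$ that contains a point within $\delta$ of $h_n$ with probability at least $1-\delta$, for every $n$. Applying the last display to each of them, we get
\[
\limsup_n\Pbb\Big\{\big\|\sqrt n(\emp^{1/2}-B)-h_n\big\|_2>(2+\sqrt2\,c_1)\delta\Big\}\le\delta.
\]
This proves the expansion. The statement in $\Bs_1$ follows by squaring, since multiplication is continuous from $\Bs_2\times\Bs_2$ to $\Bs_1$.
\end{proof}

\subsection{Sharpness of the Conditions}

Let $\dim\Hbb=\infty$. In our examples, each observation is almost supported on a random set of coordinates. If two coordinates never appear together in the sample, their correlation has almost no effect on $\Psi_n$. A small random rotation then pushes many of these correlations to $\pm1$.

We first describe one block. Let $\mathcal I$ be a finite index set, let $\Lambda\succ0$ be diagonal on $\mathbb R^{\mathcal I}$ with smallest entry $\lambda_*$, and let $\omega>0$. For $A\subset\mathcal I$, write $P_A$ for the coordinate projection and $Q_A$ for the principal submatrix of $Q$. Given a skew matrix $K$ and $\eta\in(0,1/2]$, define for $\theta\in[0,1]$
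\begin{equation}\label{eq:block}
T(A,\theta)=(1-\eta^2)\,\omega\,e^{\eta\theta K}P_Ae^{-\eta\theta K}+\eta^2I,\qquad\Sigma(A,\theta)=T(A,\theta)\,\Lambda\,T(A,\theta).
\end{equation}
Consider a sample $(A_i,\theta_i)_{i\le n}$. The \emph{pattern} of $j\in\mathcal I$ is $x(j)=\{i\le n:j\in A_i\}$. Let $a_j$ be the average of $\theta_i$ over $x(j)$, with $a_j=0$ if the pattern is empty. Call a pair $\{j,l\}$ \emph{free} if $x(j)$ and $x(l)$ are non-empty and disjoint, and $a_j\ne a_l$. Let $\rho_n$ be the largest number of mutually disjoint free pairs.

\begin{lemma}\label{lem:block}
Let $(A_i,\theta_i)$ be i.i.d., and let $N\ge1$ and $\delta>0$. There are a skew $K$ and arbitrarily small $\eta>0$ for which the following holds with probability at least $1-\delta$. For every $n\le N$, every barycentre $Q$ of $\Sigma(A_1,\theta_1),\dots,\Sigma(A_n,\theta_n)$ satisfies
\[
\Pi^2(Q,\Lambda)\ge\tfrac25\,\rho_n\lambda_*.
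\]
\end{lemma}

\begin{proof}
In Steps 1--3 we fix $n$ and the sample.

\emph{Step 1: the case $\eta=0$.} A barycentre minimises $\tr Q-\frac2n\sum_if_i(Q)$, where
\[
f_i(Q)=\omega\tr\big(\Lambda_{A_i}^{1/2}Q_{A_i}\Lambda_{A_i}^{1/2}\big)^{1/2}\le\omega\sum_{j\in A_i}\sqrt{\Lambda_{jj}Q_{jj}}.
\]
Equality holds exactly when $Q_{A_i}$ is diagonal. With $t_j=\omega|x(j)|/n$, the set of barycentres is therefore
\[
\mathcal C_0=\big\{Q\succeq0:\ Q_{jj}=t_j^2\Lambda_{jj},\ \text{and }Q_{jl}=0\text{ if }j\ne l\text{ and }x(j)\cap x(l)\ne\emptyset\big\}.
\]

\emph{Step 2: the effect of the rotation.} For $\eta>0$, the function $f_i$ is given by the same formula with $Q$ and $\Lambda$ conjugated by $e^{\eta\theta_iK}$, up to an error $O(\eta^2)$ uniform on bounded sets. This formula is smooth in $(\eta,Q)$ near $\{0\}\times\mathcal C_0$, because $Q_{A_i}\succ0$ on $\mathcal C_0$. At such a point, its derivative in $\eta$ is
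\[
\frac{\omega\theta_i}2\sum_{j\in A_i}t_j^{-1}(QK-KQ)_{jj},
\]
plus a term that is constant on $\mathcal C_0$. Up to a constant, the average of these derivatives over $i$ is
\[
\ell(Q)=\sum_{j<l}(a_j-a_l)K_{lj}Q_{jl}.
\]
As $\eta\to0$, the barycentres stay bounded and their limit points lie in $\mathcal C_0$. Comparing the first-order expansions of the objective shows that every limit point maximises $\ell$ over $\mathcal C_0$.

\emph{Step 3: the choice of $K$.} List the pairs $j<l$ in any fixed order. For the $t$-th pair, $1\le t\le m$, put $K_{lj}=\eps_1\cdots\eps_{t-1}$ and $\ell_t(Q)=(a_j-a_l)Q_{jl}$. Then
\[
\ell=\ell_1+\eps_1\big(\ell_2+\eps_2(\ell_3+\cdots)\big).
\]
Let $\mathcal C_t$ be the set of maximisers of $\ell_t$ over $\mathcal C_{t-1}$. As $\eps_1\downarrow0$, with the other parameters fixed, limit points of maximisers of $\ell$ maximise $\ell_2+\eps_2(\cdots)$ over $\mathcal C_1$. We can then let $\eps_2\downarrow0$, and so on. Let $\phi_n$ be the least value of $\Pi^2(Q,\Lambda)$ over all barycentres $Q$. We have shown that
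\begin{equation}\label{eq:iterated}
\liminf_{\eps_{m-1}\downarrow0}\cdots\liminf_{\eps_1\downarrow0}\ \liminf_{\eta\downarrow0}\ \phi_n\ \ge\ \min_{Q\in\mathcal C_m}\Pi^2(Q,\Lambda).
\end{equation}

We claim that each $\mathcal C_t$ is described by a partition of the indices with non-empty pattern: it consists of all $Q\in\mathcal C_0$ whose correlations within each class take prescribed values $\pm1$. For $t=0$, all classes are singletons.

Let $\{j,l\}$ be the $t$-th pair. The function $\ell_t$ is constant on $\mathcal C_{t-1}$ if $a_j=a_l$, if one of the two patterns is empty, or if $j$ and $l$ are in one class. It is also constant if some pattern in the class of $j$ meets some pattern in the class of $l$, since then $Q_{jl}=0$. In the remaining case, the correlation of $j$ and $l$ takes both values $\pm1$ on $\mathcal C_{t-1}$, as one sees by making all other classes uncorrelated. Maximising $\ell_t$ then merges the two classes. This proves the claim.

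In particular, a free pair cannot consist of two singletons at the end. So at least $\rho_n$ indices lie in classes of size at least two. Every $Q\in\mathcal C_m$ thus has a kernel of dimension at least $\rho_n/2$. Hence the right side of \eqref{eq:iterated} is at least $\rho_n\lambda_*/2$.

\emph{Step 4: conclusion.} Consider the event that $\phi_n<\frac25\rho_n\lambda_*$ for some $n\le N$. By \eqref{eq:iterated}, the iterated upper limit of its indicator is zero for every sample. Take these limits along the sequence $1/2,1/3,\dots$, and apply Fatou's lemma to each in turn. The probability of the event then has iterated upper limit zero, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $\dim\Hbb=\infty$. In each case below, $\Sigma$ satisfies \A1, is almost surely regular, and has barycentre $\Xi$.
\begin{enumerate}
\item[(a)] For every regular $\Xi\in\Ks$ and every sequence $b_n\to0$, there is $\Sigma$ with $\Sigma\preceq5\Xi$ and $\|T\|_\infty\le2$ such that, almost surely, $\Pi^2(\emp,\Xi)\ge b_n$ for all large $n$.
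\item[(b)] For every regular $\Xi\in\Ks$, there is $\Sigma$ with $\Sigma\preceq5\Xi$ and $\|T\|_\infty\le2$ that satisfies \Cc2 with $\kappa=1/8$, and such that, almost surely for all large $n$,
\[
\min\Big\{\Pi^2(\emp,\Xi),\ \big\|(I-P_{4^n-1})(\emp^{1/2}-\Xi^{1/2})\big\|_2^2\Big\}\ge\frac{\tau(2\cdot4^n)}{20}.
\]
\item[(c)] There are a regular $\Xi$ with $\lambda_j\le e^{-j}$, and $\Sigma$ with $\Hess\succeq I/16$, such that $n\,\Pi^2(\emp,\Xi)\to\infty$ in probability along a subsequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Partition $\mathbb N$ into finite blocks $\mathcal I_k$. Let $\theta$ equal $0$ with probability $1/2$, and be uniform on $[0,1]$ otherwise. Let $A\subset\mathbb N$ be independent of $\theta$, with $\Pbb\{j\in A\}=1/\omega_k$ for $j\in\mathcal I_k$. Let $T$ be the direct sum of the operators \eqref{eq:block}, where $\Lambda$ is the $k$-th block of $\Xi$ and $\omega=\omega_k$. The parameters $K$ and $\eta$ of block $k$ come from Lemma~\ref{lem:block}, with $\delta=2^{-k}$ and a value $N=N_k$ specified below.

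Put $\Sigma=T\Xi T$. Then $T\succ0$ and $\E T=I$. In each case $T$ will be almost surely bounded and \A1 will hold, so $\Xi$ is a barycentre by Proposition~\ref{prop:fixed}. When every $\omega_k=2$, we have $\|T\|_\infty\le2$, and $\Sigma\preceq5\Xi$ if each $\eta$ is small enough. We use three observations.

First, write $F^{(k)}$ for the $k$-th diagonal block of $F$. By \eqref{eq:dist},
\[
\|P_{\mathcal I_k}(C-C')\|_2\ge\Pi\big((CC^*)^{(k)},(C'C'^*)^{(k)}\big).
\]
Using aligned factors, it follows that $\Pi^2(F,F')\ge\sum_k\Pi^2(F^{(k)},F'^{(k)})$ for regular $F'$, with equality if both operators are block diagonal. Each $\emp^{(k)}$ is therefore a barycentre of the $k$-th blocks of the sample, and it suffices to bound the errors of the blocks from below.

Second, a pair with non-empty disjoint patterns is almost surely free, provided that $\theta_i\ne0$ for some $i$ in their union.

Third, suppose that $d$ patterns are independent and uniform among the subsets of a set of size $n'\ge3$, with $4^{n'}\le d$. Let $n_x$ be the number of occurrences of the pattern $x$, and let $Z=\sum_x|n_x-d2^{-n'}|$. Then $\E Z\le(d2^{n'})^{1/2}\le d^{3/4}$. There are at least $3d/8-Z$ disjoint pairs of indices with non-empty complementary patterns. By Markov's inequality, there are at least $d/4$ such pairs with probability at least $1-8d^{-1/4}$.

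\medskip
(a) Take $\mathcal I_k=\{2k-1,2k\}$. Let $A$ be the odd or the even integers, with equal probability. Choose increasing $N_k$, $k\ge0$, such that $b_n\le\frac25\lambda_{2k}$ for $n>N_{k-1}$. Almost surely, $\rho_n=1$ in every block once $n$ is large. By the Borel--Cantelli lemma, for all large $k$, block $k$ has squared error at least $b_n$ whenever $N_{k-1}<n\le N_k$.

\medskip
(b) Take $\mathcal I_k=\{2^k,\dots,2^{k+1}-1\}$ and $N_k=k+1$, for $k\ge0$. Let $A$ contain each integer independently with probability $1/2$.

The operator $W=P_A\ind\{\theta=0\}$ satisfies $W\preceq T$. For $H\in\Tan$, the operator $P_AHP_A$ is orthogonal to every $P_ABKP_A$ with $K$ skew. Hence $N_{P_A}(H)\ge\|P_AHP_A\|_2$, and $\E N_W(H)^2\ge\|H\|_2^2/8$. This is \Cc2.

The failure probabilities $8\cdot2^{-k/4}$ in the third observation are summable over all $(n,k)$ with $k\ge2n$. So almost surely, for all large $n$ and all $k\ge2n$, we have $\rho_n\ge2^k/4$ in block $k$, and
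\[
\Pi^2\big(\emp^{(k)},\Xi^{(k)}\big)\ge\frac{2^k\lambda_{2^{k+1}}}{10}\ge\frac1{20}\sum_{j\in\mathcal I_{k+1}}\lambda_j.
\]
Summing over $k\ge2n$ proves (b).

\medskip
(c) For $k\ge1$, take consecutive blocks of size $d_k=2^{4^k}$. Put $p_k=e^{-2d_k}$, and let $\lambda_j=2^{-k}p_k/d_k$ on $\mathcal I_k$. Then $\lambda_j\le e^{-j}$. Let $V$ be uniform on $[0,1]$, and call block $k$ \emph{active} if $V\le p_k$. Let $A$ contain each index of an active block independently with probability $1/2$, and no other index. Thus $\omega_k=2/p_k$. Almost surely only finitely many blocks are active, and
\[
\E\tr\Sigma\le\sum_k(p_k\omega_k^2+1)\,2^{-k}p_k<\infty.
\]

When $\theta=0$, we have $T\succeq\operatorname{diag}(t_j)$, where $t_j=\ind\{j\in A\}/p_k$ for $j\in\mathcal I_k$. Let $j\le l$, with $l\in\mathcal I_k$. With probability at least $p_k/8$, we have $\theta=0$ and $j,l\in A$. In that case $\lambda_jt_j\ge\lambda_lt_l$. The harmonic mean of $\lambda_jt_j$ and $\lambda_lt_l$ is then at least $1/(2p_k)$ times that of $\lambda_j$ and $\lambda_l$. By \eqref{eq:harmonic}, applied to $\operatorname{diag}(t_j)$ and to $I$, we conclude that $\Hess\succeq I/16$.

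Finally, let $n=N_k=\lceil4^{k-1}/p_k\rceil$. With probability tending to one as $k\to\infty$, the number of observations with block $k$ active lies between $3$ and $4^k/2$, and one of them has $\theta_i\ne0$. The second and third observations then give $\rho_n\ge d_k/4$ with probability tending to one. So
\[
n\,\Pi^2(\emp,\Xi)\ge\frac{n\,2^{-k}p_k}{10}\ge\frac{2^k}{40}.\qedhere
\]
\end{proof}

Part (a) shows that \A1 and \A2 do not imply any rate, whatever the decay of the eigenvalues. Part (c) shows that \Cc2 cannot be weakened to invertibility of $\Hess$ when $\|T\|_\infty$ is not integrable. Part (b) matches the rate in Theorem~\ref{thm:clt}, and identifies the threshold.

\begin{corollary}\label{cor:iff}
Let $\dim\Hbb=\infty$, and let $\Xi\in\Ks$ be regular. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_{j>d}\lambda_j=o(1/\log d)$ as $d\to\infty$.
\item[(ii)] For every $\Sigma$ with barycentre $\Xi$ that satisfies \A1 and \Cc2, the sequence $\sqrt n(\emp^{1/2}-\Xi^{1/2})$ has a centred Gaussian limit in $\Bs_2$.
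\item[(iii)] This sequence is tight in $\Bs_2$ for every almost surely regular $\Sigma$ with barycentre $\Xi$ such that $\|T\|_\infty\le2$ and $\Hess$ is invertible.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:clt} shows that (i) implies (ii). The laws in (iii) satisfy \A1 and \Cc2, so (ii) implies (iii). If (i) fails, then $\limsup_nn\,\tau(2\cdot4^n)>0$, because $\tau$ is non-increasing. For the law in Theorem~\ref{thm:counter}(b), the quantity $\|(I-P_{4^n-1})\sqrt n(\emp^{1/2}-\Xi^{1/2})\|_2$ then does not tend to zero in probability. This contradicts tightness, since $I-P_m\to0$ uniformly on compact subsets of $\Bs_2$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{agueh} M. Agueh and G. Carlier (2011). Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.} 43, 904--924.

\bibitem{araki} H. Araki and S. Yamagami (1981). An inequality for Hilbert--Schmidt norm. \emph{Comm. Math. Phys.} 81, 89--96.

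\bibitem{arveson} W. Arveson (1975). Interpolation problems in nest algebras. \emph{J. Funct. Anal.} 20, 208--233.

\bibitem{bss} J. Batson, D. A. Spielman and N. Srivastava (2012). Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 1704--1721.

\bibitem{bhatia} R. Bhatia, T. Jain and Y. Lim (2019). On the Bures--Wasserstein distance between positive definite matrices. \emph{Expo. Math.} 37, 165--191.

\bibitem{bp} R. Bhattacharya and V. Patrangenaru (2005). Large sample theory of intrinsic and extrinsic sample means on manifolds II. \emph{Ann. Statist.} 33, 1225--1259.

\bibitem{chewi} S. Chewi, T. Maunu, P. Rigollet and A. J. Stromme (2020). Gradient descent algorithms for Bures--Wasserstein barycenters. \emph{Conference on Learning Theory}.

\bibitem{cmp} M. B. Cohen, C. Musco and J. Pachocki (2016). Online row sampling. arXiv:1604.05448.

\bibitem{douglas} R. G. Douglas (1966). On majorization, factorization, and range inclusion of operators on Hilbert space. \emph{Proc. Amer. Math. Soc.} 17, 413--415.

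\bibitem{feldman} V. Feldman (2016). Generalization of ERM in stochastic convex optimization: the dimension strikes back. \emph{Advances in Neural Information Processing Systems} 29.

\bibitem{jaffe} A. Q. Jaffe and L. V. Santoro (2024). Large deviations principle for Bures--Wasserstein barycenters. arXiv:2409.11384.

\bibitem{kroshnin} A. Kroshnin, V. Spokoiny and A. Suvorikova (2021). Statistical inference for Bures--Wasserstein barycenters. \emph{Ann. Appl. Probab.} 31, 1264--1298.

\bibitem{legouic} T. Le Gouic, Q. Paris, P. Rigollet and A. J. Stromme (2022). Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. \emph{J. Eur. Math. Soc.}; arXiv:1908.00828.

\bibitem{masarotto} V. Masarotto, V. M. Panaretos and Y. Zemel (2019). Procrustes metrics on covariance operators and optimal transportation of Gaussian processes. \emph{Sankhy\=a A} 81, 172--213.

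\bibitem{parrott} S. Parrott (1978). On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem. \emph{J. Funct. Anal.} 30, 311--328.

\bibitem{pigoli} D. Pigoli, J. A. D. Aston, I. L. Dryden and P. Secchi (2014). Distances and inference for covariance operators. \emph{Biometrika} 101, 409--422.

\bibitem{santoro} L. V. Santoro and V. M. Panaretos (2023). Large sample theory for Bures--Wasserstein barycentres. arXiv:2305.15592.

\bibitem{ssss} S. Shalev-Shwartz, O. Shamir, N. Srebro and K. Sridharan (2009). Stochastic convex optimization. \emph{Conference on Learning Theory}.

\bibitem{tropp} J. A. Tropp (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.

\bibitem{yun} H. Yun and Y. Zemel (2025). Gaussian optimal transport beyond Brenier's theorem. arXiv:2512.21464.

\bibitem{zemel} Y. Zemel (2023). Non-injectivity of Bures--Wasserstein barycentres in infinite dimensions. arXiv:2311.09385.

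\end{thebibliography}

\end{document}
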